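\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Cb}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\go}{{G^{(0)}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{A short proof that exact groupoids are Fell exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of LaLonde's theorem that, for a Fell bundle over an exact groupoid, every invariant ideal determines a short exact sequence of reduced $C^*$-algebras. Two explicit formulas exhibit the reduced $C^*$-algebra of the bundle as a retract of a reduced crossed product, and the theorem follows by a diagram chase. The stabilization, equivalence, and disintegration theorems are not used. We also prove directly that exactness of the sequence is preserved by equivalence of Fell bundles over a fixed groupoid.
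\end{abstract}

\maketitle

\section{Introduction}

A groupoid $G$ is called exact if its reduced crossed products preserve short exact sequences. Many $C^*$-algebras built from $G$, such as twisted groupoid algebras, come from Fell bundles rather than from actions, and one would like exactness to apply to them as well. LaLonde \cite[Theorem 4.14]{lalonde} proved that it does: if $G$ is exact, $\B$ is a Fell bundle over $G$, and $I$ is an invariant ideal in the unit $C^*$-algebra of $\B$, then
\begin{equation}
\label{eq:ses}
	0 \to C_r^*(G, \B_I) \to C_r^*(G, \B) \xrightarrow{\ q\ } C_r^*(G, \B^I) \to 0
\end{equation}
is exact. In his terminology, exact groupoids are \emph{Fell exact}.

LaLonde's proof, which is the only one we know in this generality, draws on a good deal of machinery. The stabilization theorem of Ionescu, Kumjian, Sims, and Williams \cite{IKSW} makes $\B$ equivalent to the Fell bundle of a dynamical system. The equivalence theorems of \cite{MW,SW}, which rest on the disintegration theorem, turn this into a Morita equivalence. One must then construct two more equivalence bundles, for the ideals and for the quotients, and check that the three imprimitivity bimodules are compatible. Such ideal and quotient equivalences have since been studied systematically in \cite{KQW}.

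For discrete groups there is an earlier and quicker argument, due to Exel \cite[Sections 3 and 4]{exel}. He embeds $C_r^*(G,\B)$ in $C^*(G,\B) \otimes C_r^*(G)$, obtains a left inverse by compressing to a subspace, and chases a diagram. His maps depend on $G$ being a discrete group, but his argument shows that a retraction is all one needs.

Our aim is to write down a retraction that works for every $G$. We define contractions
\[
	C_r^*(G,\B) \xrightarrow{\ \Phi\ } \K \rtimes_{\alpha,r} G \xrightarrow{\ \Psi\ } C_r^*(G,\B), \qquad \Psi \circ \Phi = \id,
\]
where $\Phi$ multiplies a section by two copies of a cutoff function and $\Psi$ integrates them out again. A single isometry shows that both maps are bounded, and their compatibility with ideals and quotients can be read off from the formulas. The dynamical system $(\K,G,\alpha)$ is the one in \cite{IKSW}, which goes back to Kumjian \cite{kumjian} and Muhly \cite{muhly}. We construct it from scratch, using integral kernels as Abadie \cite{abadie} does for groups; the action is then just translation. Cutoff functions are a standard tool for proper actions (see \cite{tu}).

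Section \ref{sec:prelim} fixes notation and sets up the sequence \eqref{eq:ses}. We construct the retraction in Section \ref{sec:retract} and deduce LaLonde's theorem in Section \ref{sec:fellexact}. Our proof bypasses his result on equivalent Fell bundles \cite[Theorem 4.13]{lalonde}, but that result is of independent interest, so we give it a short proof in Section \ref{sec:equivalence}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $G$ is a second countable, locally compact Hausdorff groupoid with Haar system $\{\lambda^u\}_{u \in \go}$. We write $G^u = r^{-1}(u)$ and $G_u = s^{-1}(u)$, and $\lambda_u$ is the image of $\lambda^u$ under inversion. For compact $K \subseteq G$, the numbers $\lambda^u(K)$ and $\lambda_u(K)$ are bounded in $u$.

Banach bundles are upper semicontinuous, and $\Gamma_c$ denotes continuous compactly supported sections. Such sections extend from closed subsets \cite[Proposition A.5]{MW}. We use the following form of the usual partition of unity argument.

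\begin{lem}
\label{lem:dense}
Let $\E$ be a Banach bundle over a closed set $Y \subseteq G^n$. Suppose that a subspace $S \subseteq \Gamma_c(Y,\E)$ is fiberwise dense and is stable under multiplication by the functions $\varphi_1 \otimes \dots \otimes \varphi_n$, where $\varphi_i \in C_c(G)$. Then each element of $\Gamma_c(Y,\E)$ is a uniform limit of elements of $S$ supported in a fixed compact set.
\end{lem}
\begin{proof}
By the Stone--Weierstrass theorem, the uniform closure of $S$ is a $C_0(Y)$-module. Being fiberwise dense, it equals $\Gamma_0(Y,\E)$ \cite[Lemma A.4]{MW}. To control supports, multiply by a function $\varphi_1 \otimes \dots \otimes \varphi_n$ that is $1$ on the support of the given section.
\end{proof}

We also need a standard fact about a Hilbert module $X$ over a $C^*$-algebra $A$ with an ideal $I$ \cite[Section 3.3]{RW}. The quotient $X/XI$ is a Hilbert $A/I$-module, and adjointable operators descend to it. The resulting map of compact operators $K(X) \to K(X/XI)$ is surjective, with kernel
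\begin{equation}
\label{eq:compacts}
	\overline{\operatorname{span}} \{ \theta_{\xi,\eta} : \xi \in XI, \ \eta \in X \}, \qquad \text{where } \theta_{\xi,\eta}(\zeta) = \xi \la \eta, \zeta \ra.
\end{equation}

Fell bundles are as in \cite{MW}. In particular, they are separable and saturated, so $B(x)B(y) = B(xy)$, where a product of spaces means the closed linear span of products. Let $\B$ be a Fell bundle over $G$ with unit $C^*$-algebra $A = \Gamma_0(\go,\B)$. The formula
\begin{equation}
\label{eq:ip}
	\la \xi, \eta \ra(u) = \int \xi(x)^* \eta(x) \, d\lambda_u(x)
\end{equation}
completes $\Gamma_c(G,\B)$ to a Hilbert $A$-module $V$, and $\Gamma_c(G_u,\B)$ to a Hilbert $A(u)$-module $V(u)$. The latter is the quotient of $V$ associated to $A \to A(u)$. Left convolution by $f \in \Gamma_c(G,\B)$ is an adjointable operator $\Lambda(f)$ on $V$, which descends to
\[
	(\Lambda_u(f)\xi)(x) = \int f(xy^{-1}) \xi(y) \, d\lambda_u(y)
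\]
on $V(u)$. The algebra $C_r^*(G,\B)$ is the completion of $\Gamma_c(G,\B)$ in the norm $\norm{f}_r = \norm{\Lambda(f)} = \sup_u \norm{\Lambda_u(f)}$; see \cite{SW}. Uniform convergence with supports in a fixed compact set implies convergence in all of these norms.

An ideal $I \subseteq A$ is \emph{invariant} if $I(r(x)) B(x) = B(x) I(s(x))$ for all $x \in G$, or equivalently, if its hull in $\operatorname{Prim} A$ is $G$-invariant. These subspaces form a Fell bundle $\B_I \subseteq \B$, and the quotients $B(x)/B_I(x)$ form a Fell bundle $\B^I$. Their unit algebras are $I$ and $A/I$, and the quotient map $q : \B \to \B^I$ is continuous \cite[Section 3]{IW}. The next lemma supplies the maps in \eqref{eq:ses}.

\begin{lem}
\label{lem:maps}
The inclusion $\Gamma_c(G,\B_I) \subseteq \Gamma_c(G,\B)$ is isometric for the reduced norms. Composition with $q$ extends to a surjection $q : C_r^*(G,\B) \to C_r^*(G,\B^I)$, and
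\[
	C_r^*(G,\B_I) \subseteq \ker q = \{ a \in C_r^*(G,\B) : \la V, \Lambda(a) V \ra \subseteq I \}.
\]
\end{lem}
\begin{proof}
Let $V_I \subseteq V$ and $V^I$ be the modules associated to $\B_I$ and $\B^I$. If $f \in \Gamma_c(G,\B_I)$, then $\Lambda(f^*) V \subseteq V_I$, so
\[
	\norm{\Lambda(f)}^2 = \norm{\Lambda(f)\Lambda(f^*)} \leq \norm{\Lambda(f)|_{V_I}} \, \norm{\Lambda(f)}.
\]
This proves the first assertion. Lemma \ref{lem:dense} applies to the subspace $q(\Gamma_c(G,\B))$ of $\Gamma_c(G,\B^I)$, and $\la q\xi, q\eta \ra = \la \xi,\eta \ra + I$. Hence $V^I = V/VI$, and $\Lambda(f)$ descends to $\Lambda(qf)$. The other assertions follow.
\end{proof}

Finally, let $(\Cb,G,\alpha)$ be a separable groupoid dynamical system. Then $r^*\Cb$ is a Fell bundle with product $(a,x)(b,y) = (a\alpha_x(b),xy)$, and $\Cb \rtimes_{\alpha,r} G = C_r^*(G,r^*\Cb)$ \cite[Example 11]{SW}. For this bundle, \eqref{eq:ses} is the sequence of reduced crossed products given by an $\alpha$-invariant ideal. We call $G$ \emph{exact} if all such sequences are exact.

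We will compute crossed product norms in the usual way. Suppose each fiber $C(u)$ acts faithfully and nondegenerately on a Hilbert module $X(u)$. For $F \in \Gamma_c(G,r^*\Cb)$ we then have $\norm{F}_r = \sup_u \norm{\pi_u(F)}$, where $\pi_u(F)$ acts on $L^2(G^u,X(u))$ by
\begin{equation}
\label{eq:regular}
	(\pi_u(F)\zeta)(g) = \int \alpha_g \bigl( F(g^{-1}h) \bigr) \zeta(h) \, d\lambda^u(h).
\end{equation}
Indeed, if $X(u) = C(u)$, then the unitary substitution $\zeta(g) = \alpha_g(\xi(g^{-1}))$ turns $\Lambda_u(F)$ into $\pi_u(F)$. Tensoring with a faithful representation of $C(u)$ does not change operator norms \cite[Chapter 4]{lance}.

\section{Kernels and a retraction}
\label{sec:retract}

In this section we fix a Fell bundle $\B$ over $G$, with $A$, $V$, and $V(u)$ as above. The action of $C_0(\go)$ on $V$ makes $K(V)$ a separable $C_0(\go)$-algebra, and its fibers are $K(V(u))$ by \eqref{eq:compacts}. Thus $K(V) = \Gamma_0(\go,\K)$ for a $C^*$-bundle $\K$ with these fibers \cite[Theorem C.26]{williams}.

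\subsection{The dynamical system}
A \emph{kernel at $u$} is a continuous compactly supported function $k$ on $G_u \times G_u$ with $k(x,y) \in B(xy^{-1})$. It acts on $\Gamma_c(G_u,\B)$ by
\[
	(k\xi)(x) = \int k(x,y) \xi(y) \, d\lambda_u(y).
\]
For a state $\omega$ of $A(u)$, the seminorms $|b|_\omega = \omega(b^*b)^{1/2}$ on the fibers over $G_u$ satisfy $|ab|_\omega \leq \norm{a} \, |b|_\omega$, so
\begin{equation}
\label{eq:pointwise}
	|(k\xi)(x)|_\omega \leq \int \norm{k(x,y)} \, |\xi(y)|_\omega \, d\lambda_u(y).
\end{equation}
Since $\norm{\xi}^2 = \sup_\omega \int |\xi(x)|_\omega^2 \, d\lambda_u(x)$, the Cauchy--Schwarz inequality bounds the operator norm of $k$ on $V(u)$:
\begin{equation}
\label{eq:HS}
	\norm{k}^2 \leq \iint \norm{k(x,y)}^2 \, d\lambda_u(x) \, d\lambda_u(y).
\end{equation}
The kernel $\xi(x)\eta(y)^*$ acts as $\theta_{\xi,\eta}$. By saturation and Lemma \ref{lem:dense}, sums of these approximate every kernel. The kernels at $u$ therefore give a dense subspace of $K(V(u))$.

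The same reasoning applies with a parameter. Put
\[
	Y = \{ (g;x,y) \in G^3 : s(x) = s(y) = r(g) \},
\]
and let $\F$ be the space of continuous compactly supported functions $F$ on $Y$ with $F(g;x,y) \in B(xy^{-1})$. Then $F(g) = F(g;\cdot,\cdot)$ is a kernel at $r(g)$. If
\begin{equation}
\label{eq:elementary}
	F(g;x,y) = \varphi(g) \xi(x) \eta(y)^*, \qquad \varphi \in C_c(G), \quad \xi,\eta \in \Gamma_c(G,\B),
\end{equation}
then $F(g) = \varphi(g) \theta_{\xi,\eta}(r(g))$ is a continuous section of $r^*\K$. By Lemma \ref{lem:dense} and \eqref{eq:HS}, every $F \in \F$ thus defines an element of $\Gamma_c(G,r^*\K)$, which we also call $F$.

\begin{prop}
\label{prop:action}
There is a dynamical system $(\K,G,\alpha)$ such that
\[
	\alpha_g(k)(x,y) = k(xg,yg)
\]
for every kernel $k$ at $s(g)$.
\end{prop}
\begin{proof}
Following \cite[Lemma 3.3]{IKSW}, define $\beta_g : V(r(g)) \otimes_{A(r(g))} B(g) \to V(s(g))$ by $\beta_g(\xi \otimes b)(x) = \xi(xg^{-1})b$. Invariance of the Haar system gives
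\[
	\la \beta_g(\xi \otimes b), \beta_g(\eta \otimes b') \ra = b^* \la \xi,\eta \ra b'.
\]
The range is dense by saturation and Lemma \ref{lem:dense}, so $\beta_g$ is unitary. For a kernel $k$ at $r(g)$, invariance also gives
\[
	\beta_g(k\xi \otimes b)(x) = \int k(xg^{-1},yg^{-1}) \, \beta_g(\xi \otimes b)(y) \, d\lambda_{s(g)}(y).
\]
Hence $\alpha_{g^{-1}}(T) = \beta_g (T \otimes 1) \beta_g^*$ defines a $*$-homomorphism $K(V(r(g))) \to K(V(s(g)))$ with the stated effect on kernels. The identities $\alpha_g \alpha_h = \alpha_{gh}$ and $\alpha_u = \id$ are clear on kernels, so each $\alpha_g$ is an isomorphism.

For continuity, note that $\varphi(g) \xi(xg) \eta(yg)^*$ belongs to $\F$ for $\varphi,\xi,\eta$ as in \eqref{eq:elementary}. Thus $g \mapsto \alpha_g(T(s(g)))$ is continuous for $T = \theta_{\xi,\eta}$, and by uniform approximation for all $T \in K(V)$. Now suppose $g_i \to g$, and that $T_i \in K(V(s(g_i)))$ converges to $T(s(g))$. Then
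\[
	\norm{\alpha_{g_i}(T_i) - \alpha_{g_i}(T(s(g_i)))} = \norm{T_i - T(s(g_i))} \to 0,
\]
so $\alpha_{g_i}(T_i) \to \alpha_g(T(s(g)))$.
\end{proof}

By Lemma \ref{lem:dense}, the sections coming from $\F$ are dense in $\K \rtimes_{\alpha,r} G$.

\subsection{The retraction}
Fix a continuous function $c : G \to [0,\infty)$ such that $\supp c \cap r^{-1}(K)$ is compact for every compact $K \subseteq \go$, and
\begin{equation}
\label{eq:cutoff}
	\int c(x)^2 \, d\lambda^u(x) = 1 \quad \text{for all } u \in \go.
\end{equation}
To find one, take a locally finite partition of unity $\{\psi_n\} \subseteq C_c(\go)$ and nonnegative functions $\varphi_n \in C_c(G)$ with $\varphi_n = 1$ on $\supp \psi_n$. Put $c_0 = \sum_n (\psi_n \circ r) \varphi_n$. Then $m(u) = \int c_0 \, d\lambda^u$ is continuous and strictly positive, and $c = (c_0/(m \circ r))^{1/2}$ will do.

Our two maps are easiest to describe in the coordinates
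\[
	v = x, \qquad t = xy^{-1}, \qquad w = yg.
\]
These identify $Y$ homeomorphically with $\{ (v,t,w) : r(v) = r(t), \ r(w) = s(t) \}$, the inverse being $(v,t,w) \mapsto (v^{-1}tw; v, t^{-1}v)$. We write $F[v,t,w] \in B(t)$ for $F \in \F$ in these coordinates, and define
\begin{align}
	\Phi(f)[v,t,w] &= c(v) f(t) c(w), \label{eq:Phi} \\
	\Psi(F)(t) &= \iint c(v) F[v,t,w] c(w) \, d\lambda^{r(t)}(v) \, d\lambda^{s(t)}(w). \label{eq:Psi}
\end{align}
The support condition on $c$ ensures that $\Phi$ maps $\Gamma_c(G,\B)$ into $\F$. Also, $\Psi$ maps $\F$ into $\Gamma_c(G,\B)$. This is clear for $F[v,t,w] = \varphi(v) f(t) \psi(w)$ with $\varphi,\psi \in C_c(G)$, and it follows in general from Lemma \ref{lem:dense}.

\begin{prop}
\label{prop:retract}
These maps extend to linear contractions
\[
	\Phi : C_r^*(G,\B) \to \K \rtimes_{\alpha,r} G, \qquad \Psi : \K \rtimes_{\alpha,r} G \to C_r^*(G,\B)
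\]
with $\Psi \circ \Phi = \id$.
\end{prop}
\begin{proof}
We have $\Psi(\Phi(f)) = f$ by \eqref{eq:cutoff}, so only the norm estimates need proof. Fix $u \in \go$ and take $X(u) = V(u)$ in \eqref{eq:regular}. The continuous compactly supported functions $\zeta$ on $G^u \times G_u$ with $\zeta(g,x) \in B(x)$ are dense in $L^2(G^u,V(u))$. For $F \in \F$, the operator $\alpha_g(F(g^{-1}h))$ has kernel $F(g^{-1}h; xg, yg) = F[xg, xy^{-1}, yh]$, so
\begin{equation}
\label{eq:pi}
	(\pi_u(F)\zeta)(g,x) = \iint F[xg, xy^{-1}, yh] \, \zeta(h,y) \, d\lambda^u(h) \, d\lambda_u(y).
\end{equation}
For such $\zeta$ and for $\xi \in \Gamma_c(G_u,\B)$, put
\[
	(W\xi)(g,x) = c(xg) \xi(x), \qquad (W^*\zeta)(x) = \int c(xg) \zeta(g,x) \, d\lambda^u(g).
\]
The map $g \mapsto xg$ carries $\lambda^u$ to $\lambda^{r(x)}$, so \eqref{eq:cutoff} shows that $W$ extends to an isometry $V(u) \to L^2(G^u,V(u))$. Fubini's theorem gives $\la W\xi,\zeta \ra = \la \xi, W^*\zeta \ra$, so $W^*$ extends to a contraction.

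Substituting \eqref{eq:Phi} into \eqref{eq:pi}, we find
\[
	\pi_u(\Phi(f)) = W \Lambda_u(f) W^*.
\]
In the other direction, \eqref{eq:pi} shows that $W^* \pi_u(F) W$ is the integral operator given by
\[
	(x,y) \mapsto \iint c(xg) F[xg, xy^{-1}, yh] c(yh) \, d\lambda^u(g) \, d\lambda^u(h) = \Psi(F)(xy^{-1}).
\]
That is,
\[
	\Lambda_u(\Psi(F)) = W^* \pi_u(F) W.
\]
Taking norms and then suprema over $u$ gives $\norm{\Phi(f)}_r \leq \norm{f}_r$ and $\norm{\Psi(F)}_r \leq \norm{F}_r$.
\end{proof}

\section{Fell exactness}
\label{sec:fellexact}

It remains to observe that $\Phi$ respects quotients and $\Psi$ respects ideals.

\begin{thm}[{\cite[Theorem 4.14]{lalonde}}]
\label{thm:main}
Let $G$ be a second countable, locally compact Hausdorff groupoid with a Haar system. Then $G$ is exact if and only if
\[
	0 \to C_r^*(G, \B_I) \to C_r^*(G, \B) \xrightarrow{\ q\ } C_r^*(G, \B^I) \to 0
\]
is exact for every Fell bundle $\B$ over $G$ and every invariant ideal $I \subseteq \Gamma_0(\go,\B)$.
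\end{thm}
\begin{proof}
Exactness of $G$ is the special case in which $\B$ comes from a dynamical system. Assume, then, that $G$ is exact, and let $\B$ and $I$ be arbitrary. By Lemma \ref{lem:maps}, we need only show that $\ker q \subseteq C_r^*(G,\B_I)$.

Apply Section \ref{sec:retract} to both $\B$ and $\B^I$, with the same function $c$, and mark the objects belonging to $\B^I$ with a superscript $I$. Since $V^I = V/VI$, there is a $C_0(\go)$-linear surjection $Q : K(V) \to K(V^I)$. By \eqref{eq:compacts}, the ideal $J = \ker Q$ is the closed span of the operators $\theta_{\xi,\eta}$ with $\xi \in \Gamma_c(G,\B_I)$ and $\eta \in \Gamma_c(G,\B)$. On each fiber $Q$ sends a kernel $k$ to $q \circ k$, so it commutes with translation. Thus $J$ is invariant, and $\K^I$ is the quotient system. As $G$ is exact, so is the sequence
\[
	0 \to \J \rtimes_r G \to \K \rtimes_r G \xrightarrow{\ Q \rtimes G\ } \K^I \rtimes_r G \to 0,
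\]
where $\J$ is the bundle associated to $J$.

Formula \eqref{eq:Phi} shows that $(Q \rtimes G) \circ \Phi = \Phi^I \circ q$. By Lemma \ref{lem:dense}, the functions \eqref{eq:elementary} with $\xi \in \Gamma_c(G,\B_I)$ span a dense subspace of $\J \rtimes_r G$. They take values in $\B_I$, so \eqref{eq:Psi} shows that $\Psi(\J \rtimes_r G) \subseteq C_r^*(G,\B_I)$.

Now if $q(a) = 0$, then $\Phi(a) \in \ker (Q \rtimes G) = \J \rtimes_r G$, and therefore
\[
	a = \Psi(\Phi(a)) \in C_r^*(G,\B_I). \qedhere
\]
\end{proof}

\begin{rem}
Separability of $\B$ served only to make $K(V)$ separable. If nonseparable dynamical systems are allowed in the definition of exactness, the same proof covers nonseparable Fell bundles.
\end{rem}

\section{Equivalent Fell bundles}
\label{sec:equivalence}

We finish with the theorem from which LaLonde deduced Theorem \ref{thm:main}. Nothing above depends on it. Here too, a pair of bounded maps takes the place of the ideal and quotient equivalences.

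Let $\B$ and $\D$ be Fell bundles over $G$ with unit algebras $A$ and $C$. Let $\E \to G$ be a $\B$--$\D$-equivalence over the trivial $G$--$G$-equivalence \cite[Definition 6.1]{MW}. We write $e_1e_2^*$ and $e_1^*e_2$ for its $\B$- and $\D$-valued inner products. In this notation all products are associative. Since the fibers are imprimitivity bimodules, the product of two fibers is the whole fiber in which it lies. For example, $E(x)D(y) = E(xy)$ and $E(x)E(y)^* = B(xy^{-1})$; compare \cite[Lemma 6.2]{MW}. We convolve sections by the usual formula, with $\xi^*(x) = \xi(x^{-1})^*$. The space $E_0 = \Gamma_0(\go,\E)$ is an $A$--$C$-imprimitivity bimodule, and ideals $I \subseteq A$ and $J \subseteq C$ correspond when $IE_0 = E_0J$.

\begin{thm}[{\cite[Theorem 4.13]{lalonde}}]
Let $J \subseteq C$ be an invariant ideal, and let $I \subseteq A$ correspond to $J$. Then $I$ is invariant, and \eqref{eq:ses} is exact for $(\B,I)$ if and only if it is exact for $(\D,J)$.
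\end{thm}
\begin{proof}
Since $E(x) = E(r(x))D(x)$, we have
\begin{equation}
\label{eq:IEJ}
	I(r(x)) E(x) = E(r(x)) J(r(x)) D(x) = E(x) J(s(x)).
\end{equation}
Multiplying on the right by $E(s(x))^*$ gives $I(r(x))B(x) = B(x)I(s(x))$, so $I$ is invariant. Passing to the conjugate of $\E$ now interchanges $(\B,I)$ and $(\D,J)$, so it suffices to prove one implication. Write $q_\B$ and $q_\D$ for the two quotient maps.

Fix $\xi,\eta \in \Gamma_c(G,\E)$. We claim that $S(f) = \xi^* * f * \eta$ extends to a bounded map $C_r^*(G,\B) \to C_r^*(G,\D)$ taking $\ker q_\B$ into $\ker q_\D$. Let $X$ and $V_\D$ be the Hilbert $C$-modules obtained from $\Gamma_c(G,\E)$ and $\Gamma_c(G,\D)$ by \eqref{eq:ip}. Sending $f \otimes e$ to the section $x \mapsto f(x) e(s(x))$ preserves inner products, and by Lemma \ref{lem:dense} it identifies $V \otimes_A E_0$ with $X$. Under this identification, $\Lambda(f) \otimes 1$ is left convolution by $f$.

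Left convolution by $\eta$ is a bounded map $L_\eta : V_\D \to X$. Indeed, \eqref{eq:pointwise} holds with $k(x,y) = \eta(xy^{-1})$, and Schur's test applies because the integrals of $\norm{\eta(xy^{-1})}$ in either variable are uniformly bounded. For $\zeta,\zeta' \in \Gamma_c(G,\D)$ we have
\[
	\la \zeta, \Lambda(S(f)) \zeta' \ra = \la L_\xi \zeta, (\Lambda(f) \otimes 1) L_\eta \zeta' \ra,
\]
since both sides are the restriction of $\zeta^* * \xi^* * f * \eta * \zeta'$ to $\go$. Hence $S$ is bounded, and the identity extends to all $f \in C_r^*(G,\B)$. If $f \in \ker q_\B$, then $\la V, \Lambda(f) V \ra \subseteq I$, so the right side lies in $\overline{\operatorname{span}} \, \la E_0, I E_0 \ra \subseteq J$. The claim now follows from Lemma \ref{lem:maps}.

By symmetry, for $\xi',\eta' \in \Gamma_c(G,\E)$ the formula $T(d) = \xi' * d * \eta'^*$ defines a bounded map $C_r^*(G,\D) \to C_r^*(G,\B)$. It takes $C_r^*(G,\D_J)$ into $C_r^*(G,\B_I)$ by \eqref{eq:IEJ}. If $\ker q_\D = C_r^*(G,\D_J)$ and $a \in \ker q_\B$, we conclude that
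\[
	(\xi' * \xi^*) \, a \, (\eta * \eta'^*) = T(S(a)) \in C_r^*(G,\B_I).
\]

It remains to check that the products $\xi * \eta^*$ span a dense subspace of $C_r^*(G,\B)$, for then an approximate identity gives $a \in C_r^*(G,\B_I)$. Given $f \in \Gamma_c(G,\B)$, the function $f(xy^{-1}) c(y)^2$ has compact support in $\{(x,y) : s(x) = s(y)\}$. By Lemma \ref{lem:dense}, it is a uniform limit of sums of functions $\xi(x)\eta(y)^*$, with supports in a fixed compact set. The map
\[
	k \mapsto \Bigl( t \mapsto \int k(ty,y) \, d\lambda^{s(t)}(y) \Bigr)
\]
preserves this kind of convergence. It sends $f(xy^{-1})c(y)^2$ to $f$ and $\xi(x)\eta(y)^*$ to $\xi * \eta^*$, which completes the proof.
\end{proof}

\end{document}
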